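\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\title[Elliptic Selberg integrals at every level]
{Elliptic Selberg integrals at every level,\\ and the complete list of product evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder, Stevens and Varchenko evaluated ten series of $p$-fold elliptic
integrals representing $sl_2$ conformal blocks on the torus. Their identities
require $K=\ka-2p-2\in\{0,1,2,4,6\}$. We prove an identity for every $p$,
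every $\ka$ and every basis integral. It expresses the integral through gamma
functions, theta functions and a convergent classical Selberg average of
dimension at most $K/2$, or at most $K/4$ if $K$ is even. The ten series are
the cases of dimension zero. We also find three new product evaluations, at
$(p,\ka)=(3,18)$ and $(3,30)$, and prove that up to symmetry there are no others.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The integrals}
Throughout, $p\ge1$ and $\ka\ge 2p+2$ are integers, and
\[
g=p+1,\qquad K=\ka-2g,\qquad q^a=e^{2\pi i a\tau}\quad(\operatorname{Im}\tau>0).
\]
The Jacobi theta functions $\vt_a(\la,\tau)$ are normalized by
\[
\vt_1=2q^{1/8}\sin\pi\la+\cdots,\qquad \vt_2=2q^{1/8}\cos\pi\la+\cdots,\qquad
\vt_{3,4}=1\pm2q^{1/2}\cos2\pi\la+\cdots .
\]
A prime denotes $\partial_\la$, so that $4\pi i\,\partial_\tau\vt_a=\vt_a''$.
We put $\rho_a=\vt_a'/\vt_a$, write $\eta$ for Dedekind's function, and set
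$\Theta_{\ka,n}(\la,\tau)=\sum_{l\in n+2\ka\Z}q^{l^2/4\ka}e^{\pi i l\la}$.

A \emph{conformal block} is a holomorphic solution $u(\la,\tau)$ of the KZB heat equation
\begin{equation}\label{kzb}
2\pi i\ka\,\partial_\tau u=u''+g(g-1)\rho_1'\,u
\end{equation}
such that
\begin{equation}\label{cond}
\begin{gathered}
u(\la+2,\tau)=u(\la,\tau),\qquad u(\la+2\tau,\tau)=e^{-2\pi i\ka(\la+\tau)}u(\la,\tau),\\
u(-\la,\tau)=(-1)^gu(\la,\tau),\qquad u/\vt_1^g\ \text{is holomorphic}.
\end{gathered}
\end{equation}
Let $E(v)=\vt_1(v,\tau)/\vt_1'(0,\tau)$ and $\Delta_p=\{0\le v_p\le\dots\le v_1\le1\}$. Define
\[
J_n(\la,\tau)=\int_{\Delta_p}\prod_{j=1}^pE(v_j)^{-\frac{2p}\ka-1}
\frac{\vt_1(\la-v_j,\tau)}{\vt_1(\la,\tau)}\prod_{j<k}E(v_j-v_k)^{\frac2\ka}\;
\Theta_{\ka,n}\Big(\la+\frac2\ka\sum_jv_j,\tau\Big)\,dv
\]
and $u_{\ka,n}(\la,\tau)=J_n(\la,\tau)+(-1)^gJ_n(-\la,\tau)$.
The powers of $E$ are positive for $\tau\in i\R_{>0}$. As in \cite{FSV}, the
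integral is defined by analytic continuation in the exponents.

We use two known facts.
\begin{itemize}
\item The $u_{\ka,n}$ with $g\le n\le\ka-g$ form a basis of the space of
conformal blocks \cite{FV,FSV2}.
\item The following transformations preserve this space
(\cite{EK}, \cite[Proposition 4.1]{FSV}):
\begin{gather*}
\mathsf Au=u(\la+1,\tau),\qquad \mathsf Bu=e^{\pi i\ka(\la+\tau/2)}u(\la+\tau,\tau),\qquad
\mathsf Tu=u(\la,\tau+1),\\
\mathsf Su=e^{-\pi i\ka\la^2/2\tau}\,\tau^{-\frac12-\frac{p(p+1)}\ka}\,u(\la/\tau,-1/\tau).
\end{gather*}
\end{itemize}
For $g\le n\le \ka-g$ we put $U_n=u_{\ka,n}/C_n$, where
\begin{equation}\label{Cn}
C_n=i\,e^{\pi ipn/\ka}\,\frac{(2\pi)^{p+p(p+1)/\ka}}{p!}
\prod_{j=1}^p\frac{\Gamma(1+\frac j\ka)\,\Gamma(-\frac{p+j}\ka)}
{\Gamma(1+\frac1\ka)\,\Gamma(\frac{n-j}\ka)\,\Gamma(\frac{\ka-n-j}\ka)} .
\end{equation}
This constant is finite and nonzero. It is $e^{\pi ip(p-1)/\ka}$ times the
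constant $c_{\ka,n}$ printed in \cite{FSV}. That phase amounts to a choice of
branch of $E(v_j-v_k)^{2/\ka}$; we derive \eqref{Cn} directly for our branch.

\subsection{Previous results}
Felder, Stevens and Varchenko \cite[Theorem 5.1]{FSV} evaluated the following
ten series of integrals as products of theta functions and powers of eta quotients:
\begin{equation}\label{ten}
\begin{array}{c|c|c|c|c}
K=0&K=1&K=2&K=4&K=6\\ \hline
U_g&U_g,\ U_{g+1}&U_{g+1},\ U_g\pm U_{g+2}&U_g-U_{g+4},\ U_{g+1}\pm U_{g+3}&U_{g+1}-U_{g+5}
\end{array}
\end{equation}
Hara \cite{H} independently obtained similar formulas in simple cases, in the
language of the affine Jack polynomials of Etingof and Kirillov \cite{EK}.
Krauel, Shafiq and Wood \cite{KSW} found explicit generators for the related
vector-valued modular forms, without the variable $\la$, in dimension at most
three, that is, for $K\le2$. As far as I know, the list \eqref{ten} has neither
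been extended nor been shown to be complete.

Other solutions of \eqref{kzb}, and of its generalization, the non-stationary
Heun equation, are known as series or as integrals of elliptic functions
\cite{A,AL,FLNO}. Nagoya \cite{N} showed that the algebraic form of the
non-stationary Heun equation has polynomial solutions given by Selberg-type
integrals. The passage between the algebraic and elliptic forms appears in
\cite{FLNO}. We use both ideas.

\subsection{An identity at every level}
Let $\mathbf g=(g_1,g_2,g_3,g_4)$ and $r,s$ be nonnegative integers, with $g_1>0$. Put
\begin{gather*}
N=r+s,\qquad (d_1,d_2,d_3,d_4)=(g_1,g_2,g_3,g_4+2N),\\
\gamma=\frac1{d_1+d_2+d_3+d_4},\qquad \alpha_a=\gamma\Big(g_a+\frac12\Big).
\end{gather*}
Let $\langle\,\cdot\,\rangle$ be the average over $(0,1)^r\times(0,1)^s$ for the
probability density proportional to
\[
\prod_{i=1}^rx_i^{\alpha_1-1}(1-x_i)^{\alpha_2-1}\prod_{i<i'}|x_i-x_{i'}|^{2\gamma}\cdot
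\prod_{j=1}^sy_j^{\alpha_4-1}(1-y_j)^{\alpha_3-1}\prod_{j<j'}|y_j-y_{j'}|^{2\gamma}.
\]
Its normalizing constant is a product of two convergent Selberg integrals. Define
\[
I_{r,s}(x,t)=\Big\langle\prod_{i=1}^r4(x_i-x)(1-tx_i)^{\alpha_3-1}
\prod_{j=1}^s(1-txy_j)(1-ty_j)^{\alpha_2-1}\prod_{i,j}(1-tx_iy_j)^{2\gamma}\Big\rangle .
\]
This is a polynomial in $x$ of degree at most $N$, and $I_{0,0}=1$.
For a modulus $\omega$, write $\theta_a=\vt_a(0,\omega)$ and set
\begin{gather}
t=\frac{\theta_2^4}{\theta_3^4},\qquad
x=\frac{\theta_3^2\,\vt_1(\la,\omega)^2}{\theta_2^2\,\vt_4(\la,\omega)^2},\notag\\
W=\theta_3^{2N(2N+2g_4-1)}(\theta_3\theta_4)^{d_1d_2+d_3d_4}
\Big(\frac{\theta_2\theta_4}2\Big)^{d_1d_3+d_2d_4}
\Big(\frac{\theta_2\theta_3}2\Big)^{d_1d_4+d_2d_3},\notag\\
\psi^{\mathbf g}_{r,s}(\la,\omega)=W^{-\gamma}\Big(\frac t{16}\Big)^{\gamma r(r+g_1+g_2)}
\prod_{a=1}^4\vt_a(\la,\omega)^{d_a}\cdot I_{r,s}(x,t).\label{psi}
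\end{gather}
For $\omega\in i\R_{>0}$ we have $0<t<1$, and we take positive fractional powers.
The function $\psi^{\mathbf g}_{r,s}$ is entire in $\la$, because $d_4\ge2N$.
It is holomorphic in $\omega$ near $i\R_{>0}$.

\begin{mainthm}\label{A}
The following identities hold for $\tau\in i\R_{>0}$, and hence for all $\tau$
by analytic continuation. In both parts $\epsilon,\epsilon'\in\{0,1\}$.
\begin{enumerate}
\item[(a)] Let $g\le n\le\ka-g$. Write $n-g=2r+\epsilon$ and $\ka-g-n=2s+\epsilon'$. Then
\[
U_n(\la,\tau)=\psi^{(g,\epsilon,\epsilon',g)}_{r,s}(\la,2\tau).
\]
\item[(b)] Let $\ka$ be even, $\delta\in\{0,1\}$ and $g\le n\le\ka/2-\delta$.
Write $n-g=2r+\epsilon$ and $\ka/2-\delta-n=2s+\epsilon'$. Then
\[
U_n(\la,\tau)+(-1)^\delta U_{\ka-n}(\la,\tau)=\psi^{(g,\epsilon,\epsilon',\delta)}_{r,s}(\la,\tau),
\]
where for $n=\ka/2$ the left side is replaced by $U_{\ka/2}$.
\end{enumerate}
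\end{mainthm}

The left sides are $p$-fold integrals. The right sides are $N$-fold integrals,
with $N\le K/2$ in (a) and $N\le K/4$ in (b), however large $p$ is.
The cases $N=0$ are exactly the ten series \eqref{ten}.
For $N=1$, Euler's integral for $F={}_2F_1$ gives
\begin{align*}
I_{1,0}&=\frac{4\alpha_1}{\alpha_1+\alpha_2}F(1-\alpha_3,\alpha_1+1;\alpha_1+\alpha_2+1;t)
-4x\,F(1-\alpha_3,\alpha_1;\alpha_1+\alpha_2;t),\\
I_{0,1}&=F(1-\alpha_2,\alpha_4;\alpha_3+\alpha_4;t)
-\frac{\alpha_4\,tx}{\alpha_3+\alpha_4}F(1-\alpha_2,\alpha_4+1;\alpha_3+\alpha_4+1;t).
\end{align*}
This yields twenty further series in closed form: $4,2,6,6,2$ of them at
$K=3,4,6,8,10$ respectively.

\subsection{All product evaluations}
The list \eqref{ten} of product evaluations is not complete.

\begin{mainthm}\label{B}
Let $p=3$. For $\ka=18$,
\begin{align}
U_7-U_{11}&=\eta(\tau)^{-5/3}\,\vt_1(\la,\tau)^2\,\vt_1(2\la,\tau)\,\vt_1(3\la,3\tau),\label{B1}\\
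U_5-U_7+U_{11}-U_{13}&=\eta(\tau)^{-5/3}\,\vt_1(\la,\tau)^2\,\vt_1(2\la,\tau)\,\vt_1(\la,\tau/3).\label{B2}
\end{align}
For $\ka=30$,
\begin{equation}\label{B3}
U_7-U_{13}+U_{17}-U_{23}=\eta(\tau)^{-11/5}\,\vt_1(\la,\tau)^2\,\vt_1(2\la,\tau)\,\vt_1(3\la,\tau).
\end{equation}
\end{mainthm}

The numbers $18$ and $30$ are the Coxeter numbers of $E_7$ and $E_8$. Formula
\eqref{B3} was suggested by the well-known conformal embedding
$(sl_2)_{28}\subset(G_2)_1$, which the proof does not use.

Call a nonzero conformal block $u$ \emph{of product type} if there is a set
$X\subset\R^2$ such that, for every $\tau$, the zero set of $u(\cdot,\tau)$ is
$\{a+b\tau:(a,b)\in X\}$. This covers every block of the form
\[
c(\tau)\,e^{c_0\la}\prod_j\vt_1(k_j\la+a_j+b_j\tau,\ l_j\tau+m_j)^{e_j},
\]
where the product is finite, $k_j,a_j,b_j,m_j$ are real, $l_j>0$, $e_j\in\Z$,
and $c(\tau)$ is arbitrary.

\begin{mainthm}\label{Cl}
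Let $p\ge1$ and $\ka\ge2p+2$.
\begin{enumerate}
\item[(a)] Up to constant factors, the blocks of product type are exactly:
\begin{itemize}
\item the eight blocks in \eqref{ten} with $K$ even;
\item for $K=1$, the six images of $U_{g+1}$ under the group generated by
$\mathsf A,\mathsf B,\mathsf S,\mathsf T$;
\item for $(p,\ka)=(3,18)$, the blocks \eqref{B1} and \eqref{B2}, and the images
of \eqref{B2} under $\mathsf T$ and $\mathsf T^2$;
\item for $(p,\ka)=(3,30)$, the block \eqref{B3}.
\end{itemize}
\item[(b)] Let $K\ge2$. Suppose a nonzero block has the form used in \cite{FSV},
namely $c(\tau)\vt_1^g\sum_m b_m\Theta_{K,m}$ with constants $b_m$.
Then it is a constant multiple of a block in \eqref{ten}.
\end{enumerate}
\end{mainthm}

The new results are Theorem \ref{A} for $N\ge1$ and Theorems \ref{B} and \ref{Cl}.
Proposition \ref{heun} below is essentially Nagoya's theorem in elliptic
coordinates. We prove it because we need its exact prefactor.

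\section{Asymptotics at the cusp}

All limits $\tau\to i\infty$ are taken along the imaginary axis. We write
$C^{(g)}_m$ for the Gegenbauer polynomial and use its standard properties
\cite[\S4.7, \S4.9]{Sz}. In particular,
$Y_m(\la)=\sin^g(\pi\la)\,C_m^{(g)}(\cos\pi\la)$ satisfies
\begin{equation}\label{geg}
Y''+\pi^2\Big((m+g)^2-\frac{g(g-1)}{\sin^2\pi\la}\Big)Y=0 .
\end{equation}

\begin{lemma}\label{asym}
Let $g\le n\le\ka-g$ and $\tau\to i\infty$.
\begin{enumerate}
\item[(a)] For $0<y<1$, locally uniformly in $\xi\in\C$,
\[
U_n(\xi-y\tau,\tau)=(-i)^g\,q^{n^2/4\ka-ny/2}\big(e^{\pi in\xi}+o(1)\big).
\]
\item[(b)] The function $q^{-n^2/4\ka}U_n(\la,\tau)$ tends to a nonzero multiple
of $Y_{n-g}(\la)$, locally uniformly in $\la\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand of $J_n$ is a product of powers of $\sin\pi v_j$ and
$\sin\pi(v_j-v_k)$, times a function holomorphic near $\Delta_p$. The powers of
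sines define a family of distributions that is meromorphic in the exponents and
independent of $\la$ and $\tau$. Restrict the exponents to a generic complex line
through the required point. The continued integral is then the mean of its
values over a small fixed circle that avoids the poles. So we may pass to a limit
under the integral whenever the holomorphic factor converges uniformly on a
complex neighbourhood of $\Delta_p$, uniformly for exponents on that circle.
This is the case in all the limits below.

(a) Put $\la=\xi-y\tau$. The product formula for $\vt_1$ gives
$\pi E(v)/\sin\pi v\to1$ and $\vt_1(\pm\la-v)/\vt_1(\pm\la)\to e^{\mp\pi iv}$.
The terms of $\Theta_{\ka,n}(\pm\la+\frac2\ka\sum v_j)$ carry the powers of $q$
with exponents
\begin{equation}\label{square}
\frac{l^2}{4\ka}-\frac{ly}2=\frac{(l-\ka y)^2}{4\ka}-\frac{\ka y^2}4,\qquad l\in\pm n+2\ka\Z .
\end{equation}
Among these $l$, the unique one nearest to $\ka y\in(0,\ka)$ is $l=n$. Hence
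$q^{-n^2/4\ka+ny/2}u_{\ka,n}\to Me^{\pi in\xi}$, where
\[
M=\int_{\Delta_p}\prod_j\Big(\frac{\sin\pi v_j}\pi\Big)^{-\frac{2p}\ka-1}
e^{\pi i(\frac{2n}\ka-1)v_j}\prod_{j<k}\Big(\frac{\sin\pi(v_j-v_k)}\pi\Big)^{\frac2\ka}dv .
\]
Morris's form of the Selberg integral (see \cite{FW}) states that
\begin{multline*}
\int_{[0,1]^p}\prod_je^{\pi i(a-b)(v_j-\frac12)}(2\sin\pi v_j)^{a+b}
\prod_{j<k}|2\sin\pi(v_j-v_k)|^{2c}\,dv\\
=\prod_{j=0}^{p-1}\frac{\Gamma(1+a+b+jc)\,\Gamma(1+(j+1)c)}
{\Gamma(1+a+jc)\,\Gamma(1+b+jc)\,\Gamma(1+c)} .
\end{multline*}
Continuing to $a=(n-p)/\ka-1$, $b=-(n+p)/\ka$, $c=1/\ka$ gives $M=(-i)^gC_n$.

(b) The integral shows that $q^{-n^2/4\ka}U_n$ is holomorphic in $(\la,q)$ near
$q=0$ for $\la\notin\Z$. Cauchy's formula in $\la$ extends this to all $\la$.
By \eqref{kzb}, its value $Y$ at $q=0$ solves \eqref{geg} with $m=n-g$. The
exponents of \eqref{geg} at $\la=0$ are $g$ and $1-g<0$, so $Y$ is a multiple of
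$Y_{n-g}$. Letting $\la\to-i\infty$ in the integral for $Y$ gives
$e^{-\pi in\la}Y\to M/C_n\ne0$.
\end{proof}

For a block $u=\sum a_nU_n$, let $\Sigma(u)=\{n:a_n\ne0\}$. The
\emph{breakpoints} of $u$ are the numbers $(n+n')/2\ka$, where $n<n'$ are
consecutive elements of $\Sigma(u)$.

\begin{corollary}\label{coef}
Let $u=\sum a_nU_n\neq0$ and $0<y<1$.
\begin{enumerate}
\item[(a)] If $y$ is not a breakpoint and $n$ is the element of $\Sigma(u)$
nearest to $\ka y$, then
\[
u(\xi-y\tau,\tau)=(-i)^gq^{n^2/4\ka-ny/2}\big(a_ne^{\pi in\xi}+o(1)\big).
\]
At a breakpoint $y=(n+n')/2\ka$ the same holds with
$a_ne^{\pi in\xi}+a_{n'}e^{\pi in'\xi}$ in place of $a_ne^{\pi in\xi}$.
\item[(b)] For $g\le n\le\ka-g$ we have $a_n=\ell_n(u)$, where
\[
\ell_n(u)=\lim_{\tau\to i\infty}i^g\,q^{n^2/4\ka}\,u(-n\tau/\ka,\tau).
\]
\item[(c)] We have $\ell_n(\mathsf Bu)=(-1)^g\ell_{\ka-n}(u)$. In particular
$\Sigma(\mathsf Bu)=\ka-\Sigma(u)$.
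\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{asym}(a) and the identity in
\eqref{square}. For (c), the parity of $u$ gives
$\mathsf Bu(-n\tau/\ka,\tau)=(-1)^gq^{\ka/4-n/2}u(-(\ka-n)\tau/\ka,\tau)$.
\end{proof}

\begin{lemma}\label{local}
Let $\Omega$ be a connected open subset of the upper half plane. Every holomorphic
solution of \eqref{kzb} and \eqref{cond} on $\C\times\Omega$ is the restriction of
a conformal block.
\end{lemma}

\begin{proof}
Fix $\tau_0\in\Omega$. A solution is determined by $u(\cdot,\tau_0)$, because
\eqref{kzb} determines all its $\tau$-derivatives at $\tau_0$. The quotient
$u(\cdot,\tau_0)/\vt_1^g$ is an even theta function of level $K$, and these form
a space of dimension $K+1$. The $K+1$ independent functions $U_n$ therefore span
all solutions.
\end{proof}

\section{Proof of Theorem \ref{A}}

In the next proposition all theta functions have modulus $\omega$, and a dot
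denotes $\partial_\omega$.

\begin{proposition}\label{heun}
The function $\psi^{\mathbf g}_{r,s}$ is annihilated by
\[
\mathcal D=\partial_\la^2+\sum_{a=1}^4g_a(g_a-1)\rho_a'-\frac{4\pi i}\gamma\,\partial_\omega .
\]
\end{proposition}

\begin{proof}
Put $\mu=N(N+g_4-\frac12)$. The definitions give
\begin{equation}\label{balance}
\alpha_1+\alpha_2+\alpha_3+\alpha_4+2\gamma(N-1)=1,\qquad
\gamma\mu=\gamma N(N-1)+N\alpha_4 .
\end{equation}

\emph{Step 1: passage to algebraic form.}
Let $T=1/t$, $R=x(x-1)(x-T)$ and $\Lambda=\pi^2\theta_2^4$. The function $x$ is
$\operatorname{sn}^2(\pi\theta_3^2\la)$ with squared modulus $t$. We use the
following classical facts \cite[Chapters 21--22]{WW}. The functions $x$, $x-1$,
$x-T$ are $\la$-independent multiples of $\vt_a^2/\vt_4^2$ for $a=1,2,3$
respectively, and
\begin{equation}\label{jac}
x'^2=4\Lambda R,\qquad \rho_4'=4\pi i\,\dot\theta_4/\theta_4-\Lambda x,\qquad
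4\pi i\,\dot T=4\Lambda T(T-1).
\end{equation}
Write $x=T^{1/2}f^2$ with $f=\vt_1/\vt_4$. The heat equation gives
$4\pi i\dot f=f''+2\rho_4f'$, and \eqref{jac} gives $f''=\Lambda(2x-1-T)f$. Hence
\begin{equation}\label{xdot}
4\pi i\,\dot x=2\rho_4x'+4\Lambda x(x-1).
\end{equation}

For $a\ne b$ let $c_{ab}=\rho_a'+\rho_b'+(\rho_a-\rho_b)^2$. This is an even
elliptic function whose only possible poles are at half periods. The double
poles cancel, and evenness excludes simple poles. So $c_{ab}$ is independent of
$\la$. Evaluating at $\la=0$ and shifting by half periods gives
\[
c_{ab}=c_{1e}=4\pi i\,\partial_\omega\log(\theta_a\theta_b)\qquad\text{for }\{a,b,e\}=\{2,3,4\}.
\]
Let $\Phi=\prod_a\vt_a^{d_a}$. We use $4\pi i\dot\vt_a/\vt_a=\rho_a'+\rho_a^2$,
$\sum d_a=1/\gamma$ and $1-t=\theta_4^4/\theta_3^4$ to get
\[
\frac{\mathcal D\Phi}\Phi=-4\mu\rho_4'-\sum_{a<b}d_ad_bc_{ab}
=4\mu\Lambda x-4\pi i\,\partial_\omega\log\big((1-t)^\mu W\big).
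\]
Also
\[
\frac{\Phi'}\Phi=\frac{\rho_4}\gamma+\frac{x'}2\Big(\frac{g_1}x+\frac{g_2}{x-1}+\frac{g_3}{x-T}\Big).
\]
Now apply the chain rule with \eqref{jac} and \eqref{xdot}. The terms containing
$\rho_4x'$ cancel, and for any function $G(x,T)$ we obtain
\begin{equation}\label{conj}
\mathcal D\big(W^{-\gamma}T^{\gamma\mu}\Phi\,G\big)
=\frac{4\Lambda}\gamma\,W^{-\gamma}T^{\gamma\mu}\Phi\cdot\big(\mathcal HG-T(T-1)\partial_TG\big),
\end{equation}
where
\[
\mathcal H=R\Big[\gamma\,\partial_x^2+\Big(\frac{\alpha_1}x+\frac{\alpha_2}{x-1}
+\frac{\alpha_3-1}{x-T}\Big)\partial_x\Big]+\gamma\mu(x-T).
\]

\emph{Step 2: an integral solution.}
For real $T>1$ put $P=\prod_{j=1}^N(x-z_j)$ and
\begin{gather*}
w=\prod_{j=1}^N|z_j|^{\alpha_1-1}|z_j-1|^{\alpha_2-1}|z_j-T|^{\alpha_3-1}
\prod_{i<j}|z_i-z_j|^{2\gamma},\\
G=\int_{(0,1)^r\times(T,\infty)^s}Pw\,dz .
\end{gather*}
Since $|z_i-z_j|\le(1+z_i)(1+z_j)$, the integrand is dominated by a product of
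functions of one variable. By \eqref{balance}, each of them is
$O(z_j^{-1-\alpha_4})$ at infinity. So the integral converges. We claim that
\begin{equation}\label{exact}
w\,\mathcal HP=T(T-1)P\,\partial_Tw+\sum_j\partial_{z_j}V_j,\qquad
V_j=z_j(z_j-1)(x-T)\frac{P}{x-z_j}\,w .
\end{equation}
Divide by $Pw$ and regard both sides as rational functions of $x$, noting that
$P/(x-z_j)$ does not depend on $z_j$. Both sides are bounded at infinity; for the
left side this follows from \eqref{balance}. Both have only simple poles, at the
points $z_j$, with residues $(z_j-T)w^{-1}\partial_{z_j}(z_j(z_j-1)w)$. At $x=T$
both equal $T(T-1)(\alpha_3-1)\sum_j(T-z_j)^{-1}$. This proves \eqref{exact}.

Let $G_\varepsilon$ be the integral over $(0,1)^r\times(T+\varepsilon,\infty)^s$,
and integrate \eqref{exact} over this region. As a function of $z_j$, the term
$V_j$ is absolutely continuous across the diagonals, because $\gamma>0$. It
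vanishes at $z_j=0,1,\infty$. So only the faces $z_j=T+\varepsilon$ contribute.
These faces also contribute to $\partial_TG_\varepsilon$, and altogether
\[
\mathcal HG_\varepsilon-T(T-1)\partial_TG_\varepsilon
=\sum_{j>r}\int_{z_j=T+\varepsilon}\big[T(T-1)(x-z_j)-z_j(z_j-1)(x-T)\big]\frac{Pw}{x-z_j}.
\]
The bracket is $O(\varepsilon)$. Hence the right side is
$O(\varepsilon^{\alpha_3})$, coefficientwise in $x$ and locally uniformly in $T$.
Letting $\varepsilon\to0$ gives $\mathcal HG=T(T-1)\partial_TG$.

\emph{Step 3: comparison with $\psi$.}
Substitute $z_i=x_i$ for $i\le r$ and $z_{r+j}=T/y_j$. By \eqref{balance}, the
resulting power of $y_j$ is $\alpha_4-1$, and
\[
T^{\gamma\mu}G=c\,T^{\gamma\mu+r(\alpha_3-1)-s\alpha_4-\gamma s(s-1)}I_{r,s}(x,t)
=c\,t^{\gamma r(r+g_1+g_2)}I_{r,s}(x,t)
\]
with a constant $c\ne0$. The proposition now follows from \eqref{conj}.
\end{proof}

We need two more properties of $\psi=\psi^{\mathbf g}_{r,s}$. First, $\psi$ is
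divisible by $\prod_a\vt_a(\la,\omega)^{g_a}$, has parity $(-1)^{g_1}$, and satisfies
\begin{equation}\label{quasi}
\psi(\la+1)=(-1)^{g_1+g_2}\psi(\la),\qquad
\psi(\la+\omega)=(-1)^{g_1+g_4}e^{-\pi i(2\la+\omega)/\gamma}\psi(\la).
\end{equation}

Second, let $Q=e^{2\pi i\omega}\to0$ and $\la=-y\omega$ with $0<y<\frac12$. Then
\begin{gather*}
i\vt_1\sim\vt_2\sim Q^{1/8-y/2},\qquad \vt_3,\vt_4\to1,\qquad -4x\sim Q^{-y},\qquad
t/16\sim Q^{1/2},\\
W\sim Q^{(d_1+d_2)(d_3+d_4)/8}.
\end{gather*}
Thus $tx\to0$ and $I_{r,s}\sim Q^{-ry}$. Since $d_3+d_4=1/\gamma-g_1-g_2$, this gives
\begin{equation}\label{psiasym}
\psi(-y\omega,\omega)\sim(-i)^{g_1}Q^{\gamma\nu^2/8-\nu y/2},\qquad \nu=g_1+g_2+2r .
\end{equation}
At $y=\frac12$ the asymptotics of $\vt_1$ and $\vt_2$ are unchanged, and
$4(x_i-x)\vt_4^2\sim Q^{-1/2}$. The remaining factors $\vt_3$, $\vt_4$ and
$(1-txy_j)\vt_4^2$ stay bounded. So at $y=\frac12$ we still have
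$\psi=O(Q^{\gamma\nu^2/8-\nu y/2})$, and \eqref{psiasym} itself holds if $s=g_3=g_4=0$.

\begin{proof}[Proof of Theorem \ref{A}]
In both parts $\nu=n$. A coupling $g_a\in\{0,1\}$ contributes nothing to the
potential in $\mathcal D$.

(a) Here $\omega=2\tau$ and $\gamma=1/\ka$. The function $\vt_1(\la,\tau)$ is a
$\la$-independent multiple of $\vt_1(\la,2\tau)\vt_4(\la,2\tau)$. So
$\mathcal D\psi=0$ is equation \eqref{kzb}, and \eqref{cond} follows from the
first property. By Lemma \ref{local}, $\psi$ is a conformal block. For
$g\le n'\le\ka-g$, formula \eqref{psiasym} with $y=n'/2\ka$ gives
\[
\ell_{n'}(\psi)=\lim q^{(n-n')^2/4\ka}=\begin{cases}1,&n'=n,\\0,&n'\ne n.\end{cases}
\]
By Corollary \ref{coef}(b), $\psi=U_n$.

(b) Here $\omega=\tau$ and $\gamma=2/\ka$. Again $\psi$ satisfies \eqref{kzb} and
\eqref{cond}, so it is a block. For $n'\le\ka/2$ take $y=n'/\ka$. Then
\eqref{psiasym} and the remark on $y=\frac12$ give the same values
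$\ell_{n'}(\psi)$ as in (a); note that $n=\ka/2$ forces $s=\epsilon'=\delta=0$.
By \eqref{quasi}, $\mathsf B\psi=(-1)^{g+\delta}\psi$. Corollary \ref{coef}(c)
then gives $\ell_{\ka-n'}(\psi)=(-1)^\delta\ell_{n'}(\psi)$, which determines the
remaining coefficients.
\end{proof}

\section{Proof of Theorem \ref{B}}

Here $g=4$, and a dot denotes $\partial_\tau$. Let
$f=\vt_1(\la,\tau)^2\vt_1(2\la,\tau)$, and let $h$ be the last factor in
\eqref{B1}, \eqref{B2} or \eqref{B3}. In each case $h$ is odd and
\begin{equation}\label{hheat}
2\pi i(\ka-12)\dot h=h''.
\end{equation}
The zeros of $h$ are simple and have the form $a+b\tau$ with $3a,3b\in\Z$.
The product $v=fh$ is an eigenfunction of $\mathsf A$ and $\mathsf B$, and these
commute with the differential operator in \eqref{kzb}. Therefore
\[
\mathcal E=\frac{v''+12\rho_1'v-2\pi i\ka\,\dot v}{v}
\]
is an even elliptic function for the lattice $\Z+\tau\Z$.

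We show that $\mathcal E$ has no poles. At $\la=0$ the function $v$ has a zero of
order four, so the double pole cancels. All other zeros of $v$ modulo the lattice
are simple. Evenness excludes simple poles at $0$ and at the half periods. At a
remaining zero $\la_0=a+b\tau$ we have $\dot v=-bv'$ and $\dot h=-bh'$. By
\eqref{hheat}, the residue there is
\[
\frac{2f'}f+\frac{h''}{h'}+2\pi i\ka b=4\rho_1(\la_0)+4\rho_1(2\la_0)+24\pi ib .
\]
This is zero, because $2\la_0=-\la_0+3a+3b\tau$ implies
$\rho_1(2\la_0)=-\rho_1(\la_0)-6\pi ib$.

So $\mathcal E$ depends only on $\tau$, and we compute it at $\la=0$. From
$\vt_1'(0)=2\pi\eta^3$ and the heat equations,
\begin{gather*}
\vt_1=2\pi\eta^3\la(1+\beta\la^2+\cdots),\qquad \beta=2\pi i\,\partial_\tau\log\eta,\\
h=h'(0)\la(1+\beta_h\la^2+\cdots),\qquad \beta_h=2\pi i\,\tfrac{\ka-12}6\,\partial_\tau\log h'(0).
\end{gather*}
Hence $v$ is a constant times $\eta^9h'(0)\la^4\big(1+(6\beta+\beta_h)\la^2+\cdots\big)$, and
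\begin{align*}
\mathcal E&=18(6\beta+\beta_h)+24\beta-2\pi i\ka\,\partial_\tau\log\big(\eta^9h'(0)\big)\\
&=2\pi i\,\partial_\tau\big[(132-9\ka)\log\eta+(2\ka-36)\log h'(0)\big].
\end{align*}
For $\ka=18$ this equals $2\pi i\ka\,\partial_\tau\log\eta^{-5/3}$. For $\ka=30$
we have $h'(0)=6\pi\eta^3$, and it equals $2\pi i\ka\,\partial_\tau\log\eta^{-11/5}$.
Thus the right sides of \eqref{B1}--\eqref{B3} solve \eqref{kzb}. They satisfy
\eqref{cond}, so they are conformal blocks.

By Corollary \ref{coef}(a), their coefficients can be read from the leading terms
at $\la=\xi-y\tau$. For $j\in\Z$ and $j<y<j+1$, the leading term of
$\vt_1(\xi-y\tau,\tau)$ is $-i(-1)^je^{\pi i(2j+1)\xi}$ times a power of $q$.
Multiplying four such terms gives the following pairs $(n,a_n)$:
\[
\begin{array}{c|cccc}
 &0<y<\frac13&\frac13<y<\frac12&\frac12<y<\frac23&\frac23<y<1\\[2pt] \hline
\eqref{B1}&(7,1)&(7,1)&(11,-1)&(11,-1)\\
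\eqref{B2}&(5,1)&(7,-1)&(11,1)&(13,-1)\\
\eqref{B3}&(7,1)&(13,-1)&(17,1)&(23,-1)
\end{array}
\]
This proves Theorem \ref{B}.\qed

\section{Gegenbauer polynomials with zeros at rational angles}

The following lemma explains why $p=3$ is exceptional.

\begin{lemma}\label{cyc}
Let $g\ge2$ and $m\ge2$ be integers, and let $0<a_1<\dots<a_m<1$ be the zeros of
$C_m^{(g)}(\cos\pi a)$ in $(0,1)$. If all $a_j$ are rational, then $(g,m)=(4,3)$
and the zeros are $\frac13,\frac12,\frac23$.
\end{lemma}

\begin{proof}
We have
\[
C_m^{(g)}(\cos\pi a)=\sum_{k=0}^m\frac{(g)_k(g)_{m-k}}{k!\,(m-k)!}\,e^{\pi i(m-2k)a}.
\]
So the numbers $e^{2\pi ia_j}$ are the roots of a polynomial
$z^m+\frac{mg}{m+g-1}z^{m-1}+\cdots$ with rational coefficients. They are roots
of unity, so this polynomial is a product of cyclotomic polynomials. Its
coefficients are therefore integers, which gives
\begin{equation}\label{div}
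m+g-1\ \text{ divides }\ g(g-1).
\end{equation}
Let $d$ be the largest denominator of the $a_j$. Then $d\ge3$, and $a_1=1/d$ by
Galois conjugation. Every $a_j\ne\frac12$ satisfies $|a_j-\frac12|\ge1/(2d)$.

Put $a_0=0$ and $l_j=a_j-a_{j-1}$. We first show, by Sturm's convexity argument, that
\begin{equation}\label{gaps}
l_{j+1}<l_j\qquad\text{whenever }0<a_j<\tfrac12 .
\end{equation}
For $0<\xi<l_j$ we have
$\sin^2\pi(a_j+\xi)-\sin^2\pi(a_j-\xi)=\sin2\pi a_j\,\sin2\pi\xi>0$.
By \eqref{geg} and Sturm's comparison theorem, applied to $Y_m(a_j\pm\xi)$, the
function $Y_m(a_j+\xi)$ has a zero in $(0,l_j)$. For $j=1$ the singular endpoint
is harmless, since $Y_m$ and $Y_m'$ vanish at $0$. This proves \eqref{gaps}.

The zeros are symmetric about $\frac12$. If $m=2k$, then
$l_{k+1}=1-2a_k\ge1/d=l_1$, contradicting \eqref{gaps}. So $m=2k-1\ge3$ and
$a_k=\frac12$. Then $l_2\ge l_k\ge1/(2d)$, that is,
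\begin{equation}\label{second}
a_2\ge\frac3{2d}.
\end{equation}
Since $m\ge3$ is odd, \eqref{div} excludes $g=2$ and $g=3$. So $g\ge4$.

Suppose that $(g,d)\ne(4,3)$. Define
\[
Z(\xi)=Y_m(\xi/d),\qquad Z_0(\xi)=\sin^4(\pi\xi/3)\,C_3^{(4)}(\cos(\pi\xi/3)),
\]
where $C_3^{(4)}(c)=40c(4c^2-1)$. Both functions vanish at $0$ and $1$ and are
positive on $(0,1)$. Both are negative on $(1,\frac32)$; for $Z$ this uses
\eqref{second}. Moreover $Z_0(\frac32)=0$ and $Z_0'(\frac32)>0$.

By \eqref{geg} they satisfy equations $Z''+VZ=0$ and $Z_0''+V_0Z_0=0$, with
\[
V'(\xi)=\frac{2g(g-1)}{\xi^3}H\Big(\frac{\pi\xi}d\Big),\qquad
V_0'(\xi)=\frac{24}{\xi^3}H\Big(\frac{\pi\xi}3\Big),\qquad
H(\phi)=\frac{\phi^3\cos\phi}{\sin^3\phi}.
\]
The function $H$ is positive and strictly decreasing on $(0,\pi/2)$. Indeed,
$1/\phi-\cot\phi=\sum_{j\ge1}c_j\phi^{2j-1}$ with all $c_j>0$, and
$\tan\phi=\cot\phi-2\cot2\phi$, so
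\[
H'/H=3(1/\phi-\cot\phi)-\tan\phi=\sum_{j\ge1}(4-4^j)c_j\phi^{2j-1}<0 .
\]
Hence $D=V-V_0$ is strictly increasing on $(0,\frac32)$.

We have $(Z_0'Z-Z'Z_0)'=DZZ_0$. Integrating over $(0,1)$ gives
$\int_0^1DZZ_0=0$, so $D(1)>0$. Therefore
\[
0<\int_1^{3/2}DZZ_0\,d\xi=Z_0'(\tfrac32)Z(\tfrac32)\le0,
\]
a contradiction. So $(g,d)=(4,3)$. All zeros then lie in
$\{\frac13,\frac12,\frac23\}$, and $m=3$.
\end{proof}

\section{Proof of Theorem \ref{Cl}}

\subsection{Part (a)}
The listed blocks are of product type, by Theorem \ref{A} with $N=0$ and by
Theorem \ref{B}. Conversely, let $u$ be of product type, with set $X$. By
\eqref{cond}, $X$ contains $\Z^2$ and $X=-X=X+2\Z^2$. The set $X/2\Z^2$ is finite.
The transformations $\mathsf A,\mathsf B,\mathsf S,\mathsf T$ preserve product
type, and they act on $X$ by generators of the group $\Z^2\rtimes SL_2(\Z)$.

\smallskip
\emph{Step 1: $X$ determines $u$ up to a constant.}
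Suppose $u$ vanishes to generic order $e\ge1$ along $\la=a+b\tau$. The term of
lowest order in \eqref{kzb} gives $e=1$ if $(a,b)\notin\Z^2$, and $e=g$ if
$(a,b)\in\Z^2$. By \eqref{cond}, $u$ has $2\ka$ zeros modulo $2\Z+2\tau\Z$, so
\begin{equation}\label{count}
2\ka=4g+\big|(X\setminus\Z^2)/2\Z^2\big| .
\end{equation}
The quotient of two blocks with the same $X$ is, for generic $\tau$, an elliptic
function without poles. So it depends only on $\tau$, and by \eqref{kzb} it is constant.

\smallskip
\emph{Step 2: for $0<y<1$, the set $X$ meets the line $b=-y$ if and only if $y$
is a breakpoint.}
If $y$ is not a breakpoint, Corollary \ref{coef}(a) shows that for each $a$ we
have $u(a-y\tau,\tau)\ne0$ when $\operatorname{Im}\tau$ is large. If $y$ is a
breakpoint, the limit $a_ne^{\pi in\xi}+a_{n'}e^{\pi in'\xi}$ has zeros. By
Hurwitz's theorem, $u(\xi-y\tau,\tau)$ then has a zero $\xi=a+(b+y)\tau$ that stays
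bounded. The possible values of $b$ are finite in number modulo $2$, so $b=-y$.

By the symmetries of $X$, it follows that $2\ka b\in\Z$ for all $(a,b)\in X$.
Applying this also to $\mathsf Su$ gives
\begin{equation}\label{tors}
2\ka X\subset\Z^2 .
\end{equation}

\smallskip
\emph{Step 3: lattice lines.}
Write $\min\Sigma(u)=g+m$. By Lemma \ref{asym}(b), $q^{-(g+m)^2/4\ka}u$ tends to a
nonzero multiple of $Y_m$. The zeros of $u$ with $b\ne0$ leave every compact set.
By Hurwitz's theorem, $\{a:(a,0)\in X\}$ is therefore the zero set of $Y_m$.
By \eqref{tors} and Lemma \ref{cyc}, this set is one of
\begin{equation}\label{types}
\Z\quad(m=0),\qquad \tfrac12\Z\quad(m=1),\qquad \tfrac12\Z\cup\tfrac13\Z\quad(m=3,\ g=4).
\end{equation}
Using the group action, the set $\{a:v+ae\in X\}$ is one of these three for every
$v\in\Z^2$ and every primitive $e\in\Z^2$. Each point of $X$ is rational, so it lies
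on such a line. Hence $X\subset\frac12\Z^2\cup\frac13\Z^2$.

\smallskip
\emph{Step 4: the case $X\subset\frac12\Z^2$.}
Suppose first that $X$ is a union of cosets of $\Z^2$. Then it describes the zeros
of some $\vt_1\vt_2^\epsilon\vt_3^{\epsilon'}\vt_4^\delta$. By Step 1, $u$ is a
multiple of one of the eight blocks with $N=0$ in Theorem \ref{A}(b).

Otherwise some coset is only partly contained in $X$. The coset
$(\frac12,0)+\Z^2$ consists of two orbits under the maps $x\mapsto\pm x+2v$ with
$v\in\Z^2$, distinguished by the parity of $b$. So after a transformation we may
assume that $(\frac12,0)\in X$ and $(\frac12,1)\notin X$. Step 3 for $u$ and for
$\mathsf Bu$, with Corollary \ref{coef}(c), gives
\[
\min\Sigma(u)=g+1,\qquad \max\Sigma(u)=\ka-g .
\]
By Step 2 the only possible breakpoint is $\frac12$. So $\Sigma(u)$ is a single
number or a pair with sum $\ka$. The second case is impossible, since
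$(g+1)+(\ka-g)\ne\ka$. Hence $K=1$ and $u$ is a multiple of $U_{g+1}$. For this
block, $X\setminus\Z^2$ is one of the two orbits in one of the three nontrivial
cosets. So it has six images up to constants.

\smallskip
\emph{Step 5: the case where $X$ contains a point $x\in\frac13\Z^2\setminus\Z^2$.}
By \eqref{types}, $g=4$. After a transformation we may assume $x=(\frac13,0)$.
Let $e$ be one of the primitive vectors $(1,0)$, $(1,3)$, $(4,3)$. These represent
the three nonzero classes modulo $2\Z^2$.

Since $x-e/3\in\Z^2$, the line $x+\R e$ is of the third kind in \eqref{types}.
Thus $x+e\in X$ for each of the three vectors, and so $x+\Z^2\subset X$. Then all
the lines $x+v+\R e$ with $v\in\Z^2$ are of the third kind. This gives
$e/2+\Z^2\subset X$ for each $e$, so $\frac12\Z^2\subset X$.

The argument applies to every such point $x$. Hence $X$ is $\Z^2$-periodic, and
$X/\Z^2$ is the union of $\frac12\Z^2/\Z^2$ with $k\ge1$ of the four subgroups of
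order three. By \eqref{count}, $\ka=14+4k$. By \eqref{tors}, $3$ divides $\ka$.
So $(k,\ka)=(1,18)$ or $(4,30)$.

For $k=1$ the subgroup is generated by $\frac13$ or by $\frac{\tau+j}3$ with
$j=0,1,2$. These four sets belong to \eqref{B1} and to the images of \eqref{B2}
under $\mathsf T^j$. The set with $k=4$ belongs to \eqref{B3}. Step 1 completes
the proof.\qed

\subsection{Part (b)}
By parity we can write
\[
u=c(\tau)\,\vt_1^g\sum_{m\in M}b_m(\Theta_{K,m}+\Theta_{K,-m}),
\qquad M\subset\{0,\dots,K\},\quad b_m\neq0 .
\]
At $\la=\xi-y\tau$ with generic $y\in(0,1)$, the leading term is proportional to
$e^{\pi i(g+m)\xi}$, where $m$ is the element of $M$ nearest to $Ky$. Comparing
with Corollary \ref{coef}(a) gives $\Sigma(u)=g+M$. It also shows that consecutive
elements $m<m'$ of $M$ satisfy
\[
\frac{m+m'}{2K}=\frac{m+m'+2g}{2K+4g},\qquad\text{that is,}\qquad m+m'=K .
\]
Now let $m=\min M$. By Lemma \ref{asym}(b), $\cos\pi m\la$ is proportional to
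$C_m^{(g)}(\cos\pi\la)$. This forces $m\le1$, because all coefficients in the
expansion at the start of the proof of Lemma \ref{cyc} are positive. The same
argument for $\mathsf Bu$ gives $\max M\ge K-1$. Since $K\ge2$, we conclude that
\begin{equation}\label{M}
M=\{0,K\}\qquad\text{or}\qquad M=\{1,K-1\}.
\end{equation}

If $K=2$ and $M=\{1\}$, then $u$ is a multiple of $U_{g+1}$, which is in
\eqref{ten}. Otherwise $m<K/2$. The modular transformation takes $\Theta_{K,m}$
to $\sum_{j\bmod 2K}e^{-\pi imj/K}\Theta_{K,j}$, up to a factor independent of $m$.
So $\mathsf Su$ has the same form as $u$, with $M$ replaced by
\[
M'=\big\{0\le j\le K:\ \cos(\pi mj/K)\,\big(b_m+(-1)^jb_{K-m}\big)\ne0\big\}.
\]
This set must also satisfy \eqref{M}, so it cannot contain both $0$ and $1$.
Hence $b_{K-m}=\pm b_m$. Then $M'$ consists of all even $j$ (sign $+$) or all odd
$j$ (sign $-$) in $[0,K]$, except that $j=K/2$ is omitted when $m=1$. By \eqref{M},
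the only possibilities are
\[
(K,m,\pm)=(2,0,+),\ (2,0,-),\ (4,0,-),\ (4,1,+),\ (4,1,-),\ (6,1,-).
\]
By Corollary \ref{coef}(a), $u$ is a multiple of $U_{g+m}\pm U_{g+K-m}$. These six
blocks all appear in \eqref{ten}.\qed

\end{document}
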